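\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\clb}{\overline{\mathrm{Cl}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Ideal class monoids of orders of degree four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hong and Lee expressed the number of genera of fractional ideals of a Gorenstein cubic order as a closed Euler product. For every quartic order, Gorenstein or not, we give a closed Euler product that equals the number of genera up to a bounded power of a divisor function. For the local quartic orders $\oo[\pi^mx]$ we find the exact leading term as $m\to\infty$; its coefficient is a period of a curve of genus one. In every degree $n\ge4$ we obtain the optimal exponent in the bound for the number of genera in terms of the annihilator of $\OO_E/R$. We also show that the invariants governing the quartic case no longer suffice in degree five. As an application, we estimate the number of genera of $4\times4$ integer matrices with a given characteristic polynomial.
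\end{abstract}
\maketitle

\section{Introduction}

Let $E/F$ be an extension of number fields, $\oo$ the ring of integers of $F$, and $R$ an $\oo$-order in $E$. The class group $\mathrm{Cl}(R)$ acts on the monoid $\clb(R)$ of all fractional ideal classes. Its orbits are the \emph{genera}, and we study their number
\[
g(R)=\#\bigl(\mathrm{Cl}(R)\backslash\clb(R)\bigr)=\prod_v\#\clb(R_v).
\]
For Gorenstein cubic orders, Cho, Hong and Lee \cite[Theorem 1.1]{CHL26} computed each factor as a polynomial in the residue cardinality $q_v$.

Their computation uses two features of degree three. A local overorder is the multiplicator ring of at most two ideal classes, and the overorders can be listed by valuation inequalities. In degree four the number of classes with a given multiplicator ring is unbounded, and the overorders are cut out by nonlinear congruences. We determine the size of $g(R)$ for all quartic orders, with no restriction on splitting or ramification, and then examine what survives in higher degree.

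\subsection{Main results}
The \emph{depth} $d(R_v)$ is the largest integer $d$ with $R_v\subset\oo_v+\pi_v^d\OO_{E_v}$. Suppose that $[E:F]=4$. For each decomposition $E_v=F_v\times E'$, the image of $R_v$ in $E'$ is a cubic order, which also has a depth. Let $d'(R_v)$ be the maximum of these depths and $d(R_v)$. Put
\begin{equation}\label{eq:e}
e(R_v)=\Bigl\lfloor\frac{d(R_v)+d'(R_v)}2\Bigr\rfloor .
\end{equation}
Let $S(R_v)$ be the length of $\OO_{E_v}/R_v$ over $\oo_v$, and let $\mathfrak i(R)=\prod_v v^{S(R_v)}$ be the index ideal. We write $\tau(\fn)$ for the number of divisors of an ideal $\fn$, so that $\tau(\fn)\ll_{F,\varepsilon}N(\fn)^\varepsilon$.

\begin{theorem}[All quartic orders]\label{thm:A}
There is an absolute constant $C$ such that every order $R$ in every quartic extension $E/F$ satisfies
\[
\prod_v q_v^{e(R_v)}\ \le\ g(R)\ \le\ 2^{[F:\mathbb Q]}\,\tau(\mathfrak i(R))^{C}\prod_v q_v^{e(R_v)} .
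\]
In particular $g(R)\ll_{F,\varepsilon}[\OO_E:R]^{1/3+\varepsilon}$, and the exponent $1/3$ is optimal.
\end{theorem}

The next theorem shows that the divisor factor cannot be removed.

\begin{theorem}[The leading term]\label{thm:B}
Let $f\in\oo_v[T]$ be monic, separable and quartic, and let $x$ be the class of $T$ in $F_v[T]/(f)$. As $m\to\infty$,
\[
\#\clb(\oo_v[\pi_v^mx])\sim\frac{1-q_v^{-1}}{72}\,\Omega(f)\,m^4q_v^{m},
\qquad
\Omega(f)=\int_{w^2=f(z)}\Bigl|\frac{dz}{2w}\Bigr|_v ,
\]
where the integral is over the $F_v$-points of the curve.
\end{theorem}

Here $\Omega(f)>0$, because the points at infinity are rational. If $q_v$ is odd and $f$ has separable reduction, then $q_v\Omega(f)$ is the number of points on the reduction of the smooth projective curve. Any exact formula in degree four must therefore involve these point counts.

\begin{theorem}[All degrees]\label{thm:C}
Let $[E:F]=n\ge4$ and $\gamma_n=\lfloor(n-2)^2/4\rfloor$. There is a constant $C_E$ such that, for every nonzero ideal $\fn\subset\oo$ and every order $R\supset\fn\OO_E$,
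\[
g(R)\le\tau(\fn)^{C_E}N(\fn)^{\gamma_n}.
\]
Conversely, $g(\oo+\fn\OO_E)\ge N(\fn)^{\gamma_n}$.
\end{theorem}

It is natural to ask whether, in every degree, the depths of the projections of the $R_v$ determine $g(R)$ up to $[\OO_E:R]^{o(1)}$. Proposition \ref{prop:five} disproves this for each $n\ge5$. Thus four is the largest degree in which a statement like Theorem \ref{thm:A} holds.

\subsection{Key ingredients}
We first reduce the quartic problem to a weighted count of overorders. The conductor of an overorder of $\oo_v[x]$ gives a solution of two congruences. Their solution density is controlled by the size of $f(z)$, uniformly in $f$ and $v$, and this proves Theorem \ref{thm:A}. For Theorem \ref{thm:B} we sort the overorders by their elementary divisors; almost all of them lie near a genus one curve in a flag variety. For Theorem \ref{thm:C} we bound the index of a multiplicator ring by one determinant, whose singularities are log canonical.

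\subsection{Application to integral matrices}
Two integer matrices are in the same genus if they are conjugate over $\mathbb Z_p$ for every $p$. Let $f\in\mathbb Z[T]$ be monic, irreducible and quartic, with roots $x_i$. Let $G$ be its cubic resolvent, with roots $x_1x_2+x_3x_4$, $x_1x_3+x_2x_4$, $x_1x_4+x_2x_3$. Let $\Delta_{\min}$ be the minimal discriminant of the elliptic curve $w^2=G(t)$.

\begin{corollary}\label{cor:mat}
The number $g(f)$ of genera of matrices in $M_4(\mathbb Z)$ with characteristic polynomial $f$ satisfies
\[
\Bigl|\frac{\operatorname{disc}f}{\Delta_{\min}}\Bigr|^{1/12}\ll g(f)\ll_\varepsilon
\Bigl|\frac{\operatorname{disc}f}{\Delta_{\min}}\Bigr|^{1/12}|\operatorname{disc}f|^{\varepsilon}.
\]
\end{corollary}

\subsection{Earlier work and further directions}
Besides \cite{CHL26}, the closest work is that of Drozd and Skuratovskii. They found the number of parameters in families of ideals of cubic rings \cite{DS10}, and classified the unibranch singularities with at most two parameters \cite{DS12}. The exponent \eqref{eq:e} is the counting analogue of that number for all quartic orders. Bass orders are treated in \cite{CHL24}, and orders of Cohen--Macaulay type two by Marseglia \cite{Ma24}. Upper bounds for the whole monoid $\clb(R)$ are given in \cite{CHL25}. Nakagawa \cite{Nak96} counted quartic orders by index, without a containment condition.

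The reduction from ideals to subspaces in Section \ref{sec:weight} is classical and is used, for example, in \cite{DS12}. The content of a quartic ring comes from Bhargava \cite{Bha04}. The volume estimate in Section \ref{sec:higher} follows Igusa and Denef \cite{Den87}, and the use of squarefree leading monomials to control singularities is familiar from \cite{Knu09}.

We do not obtain an exact closed formula for every quartic local factor. We also do not determine the size of $g(R)$ for every order of degree at least five.

\medskip\noindent\textbf{Organization.}
Section \ref{sec:strategy} fixes notation. Sections \ref{sec:weight}--\ref{sec:leading} contain the local quartic theory. Section \ref{sec:higher} treats higher degree, and Section \ref{sec:global} proves Theorem \ref{thm:A} and Corollary \ref{cor:mat}.

\section{Global strategy and local notation}\label{sec:strategy}

Completion gives a bijection $\mathrm{Cl}(R)\backslash\clb(R)\to\prod_v\clb(R_v)$ by \cite[Proposition 5.3 and Corollary 5.5]{CHL24}. We therefore work locally, with the following notation.

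\begin{itemize}
\item $F$ is a finite extension of $\mathbb Q_p$, with ring of integers $\oo$, uniformizer $\pi$ and residue field $\kappa$ of order $q$. The valuation $\ord$ on $\overline F$ has $\ord\pi=1$, and $\vol(\oo)=1$.
\item $E$ is an \'etale $F$-algebra of degree $n$. For a lattice $J\subset E$ we put $\overline J=J/\pi J$.
\item For an order $\OO$, the set $\cl(\OO)$ consists of the classes, modulo $E^\times$, of lattices $I$ with $(I:I)=\OO$.
\end{itemize}
Sorting ideals by their multiplicator rings gives
\begin{equation}\label{eq:strat}
\#\clb(R)=\sum_{\OO\supset R}\#\cl(\OO).
\end{equation}

The Cohen--Macaulay type of a local ring $\OO$ is the dimension of the socle of $\overline{\OO}$ over its residue field. If the type is $1$, then $\#\cl(\OO)=1$. If it is $2$, then $\cl(\OO)$ has two elements, the classes of $\OO$ and of its trace dual \cite[Main Theorem 3]{Ma24}.

A sublattice of a free $\oo$-module of rank $n$ has \emph{type} $\lambda=(\lambda_1\le\dots\le\lambda_n)$ if it equals $\sum\pi^{\lambda_i}\oo y_i$ for some basis $(y_i)$. A Haar-random basis gives a uniformly distributed sublattice of type $\lambda$. The number of these sublattices is
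\begin{equation}\label{eq:count}
c_\lambda\, q^{\sum_{i<j}(\lambda_j-\lambda_i)},\qquad 1\le c_\lambda\le n!.
\end{equation}
If $n=3$ and the $\lambda_i$ are distinct, then $c_\lambda=(1+q^{-1})(1+q^{-1}+q^{-2})$; see \cite[Chapter V, \S2]{Mac95}.

\begin{lemma}\label{lem:lower}
If $T$ is an order of rank $n\ge4$, then $\#\clb(\oo+\pi^mT)\ge q^{\gamma_nm}$.
\end{lemma}

\begin{proof}
Assume $m\ge1$ and put $s=\lfloor n/2\rfloor$. Consider the lattices $I\ni1$ with $\pi^mT\subset I\subset T$ such that $I/\pi^mT$ is free of rank $s$ over $\oo/\pi^m$. They are fractional ideals of $\oo+\pi^mT$, parametrized by $\mathrm{Gr}(s-1,n-1)(\oo/\pi^m)$.

Since $TI=T$, any such lattice equivalent to $I$ is $a^{-1}I$ with $a\in I\cap T^\times$. It depends only on the line spanned by $a$ in $I/\pi^mT$. So the number of classes is at least
\[
\frac{\#\mathrm{Gr}(s-1,n-1)(\oo/\pi^m)}{\#\mathbb P^{s-1}(\oo/\pi^m)}
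=q^{(m-1)\gamma_n}\prod_{i=1}^{s-1}\frac{q^{n-i}-1}{q^{s+1-i}-1}\ge q^{m\gamma_n},
\]
where we used $\gamma_n=(s-1)(n-s-1)$.
\end{proof}

\section{Local theory: ideals with a given multiplicator ring}\label{sec:weight}

In Sections \ref{sec:weight}--\ref{sec:leading} we take $n=4$. An order is \emph{primitive} if it is not of the form $\oo+\pi T$ for an order $T$. Every order is uniquely $\oo+\pi^c\OO_0$ with $\OO_0$ primitive; the integer $c$ is its \emph{content}.

An order $\OO$ is imprimitive if and only if $\overline{\OO}=\kappa\oplus V$ with $V^2=0$. One direction is clear. For the other, lift a basis of $V$ to $y_1,y_2,y_3$ and write $y_iy_j=\pi(c_{ij}+\sum_kc_{ij}^ky_k)$. Dividing the associative law by $\pi$ and reducing gives $\bar c_{ij}\bar y_l=\bar c_{jl}\bar y_i$. Hence $\pi\mid c_{ij}$, and $\oo+\sum\oo\pi^{-1}y_i$ is a ring.

It follows that the local factors of a primitive order $\OO_0$ have type at most $2$. At most one has type $2$, since such a factor has rank at least $3$. Thus $\cl(\OO_0)$ consists of the classes of $\OO_0$ and its dual, which may coincide.

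Let $A$ be a commutative $\kappa$-algebra of dimension $4$, and let $M$ be an $A$-module of dimension $4$. Call a subspace $W\subset M$ \emph{rigid} if $\{a\in A:aW\subset W\}=\kappa$. Then $A/\kappa$ embeds in $\mathrm{Hom}(W,AW/W)$, so $1\le\dim W\le3$ and $AW=M$. The group $A^\times/\kappa^\times$ acts freely on rigid subspaces. Let $\nu(M)$ be the number of its orbits on rigid planes. Taking annihilators shows that $\nu(M^*)=\nu(M)$.

\begin{proposition}\label{prop:weight}
If $\OO_0$ is primitive and $c\ge1$, then
\[
\#\cl(\oo+\pi^c\OO_0)=2+q^{c-1}\,\nu(\overline{\OO_0})\,\#\cl(\OO_0)\le 37q^c .
\]
If $\overline{\OO_0}\cong A_0:=\kappa[Y,Z]/(Y^3,YZ,Z^2)$, this number is $2+2q^c$.
\end{proposition}

\begin{proof}
Let $\OO=\oo+\pi T$ and $A=\overline T$. Suppose that $(I:I)=\OO$, and put $J=TI$. Then $\pi J\subset I\subset J$, so $\pi(J:J)\subset\OO\cap\pi\OO_E=\pi T$. Thus $(J:J)=T$, and $W=I/\pi J$ is rigid in $\overline J$. Conversely, if $(J:J)=T$, the preimage $I$ of a rigid subspace satisfies $TI=J$, and hence $(I:I)=\OO$. So $\cl(\OO)$ is in bijection with the pairs consisting of $[J]\in\cl(T)$ and an $A^\times$-orbit of rigid subspaces $W\subset\overline J$.

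If $\dim W=1$, then $J\cong T$ and there is one orbit. By duality, $\dim W=3$ also gives exactly one class. Therefore
\begin{equation}\label{eq:step}
\#\cl(\oo+\pi T)=2+\sum_{[J]\in\cl(T)}\nu(\overline J).
\end{equation}
This proves the formula for $c=1$.

Now let $T$ be imprimitive, so that $A=\kappa\oplus V$ with $V^2=0$. Apply the description above to $\cl(T)$. It shows that $\dim\overline J/V\overline J=2$, except for two mutually dual classes where this dimension is $1$ and $3$. A rigid plane surjects onto $\overline J/V\overline J$. Hence $\nu=0$ for one exceptional class, and by duality for both.

For the other classes, every rigid plane is a complement of $V\overline J$. Each of the $q^4$ complements is rigid, because $\overline J$ is faithful and $V^2=0$. They form $q^4/q^3=q$ orbits. So $\#\cl(\oo+\pi T)-2=q(\#\cl(T)-2)$, and the formula follows by induction.

Counting all planes gives $\nu\le(q^2+1)(q^2+q+1)/(q-1)^3\le18q$, which yields the inequality. In $A_0$, the rigid planes containing $1$ are the $q^2$ planes $\langle1,\theta\rangle$ with $\theta$ nilpotent and $\theta^2\ne0$. Every rigid plane contains $q$ lines spanned by units, so every orbit contains exactly $q$ planes through $1$. Thus $\nu(A_0)=q$. Finally, $A_0$ has type $2$.
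\end{proof}

\section{Local theory: the size of the quartic factor}\label{sec:size}

\begin{theorem}\label{thm:local}
There is an absolute constant $C_0$ such that every quartic order $R$ over $\oo$ satisfies
\[
q^{e(R)}\le\#\clb(R)\le C_0\,(S(R)+1)^7\,q^{e(R)+\ord2}.
\]
\end{theorem}

Taking $R=\oo\times R'$ with $R'$ cubic gives $e(R)=\lfloor d(R')/2\rfloor$. This is the degree of the local polynomials in \cite{CHL26}.

\subsection{The lower bound}
Write $d,d',e$ for the invariants of $R$, and put $k=e-d=\lfloor(d'-d)/2\rfloor$. If $k=0$, apply Lemma \ref{lem:lower} with $T=\OO_E$. Otherwise $E=F\times E'$ and
\begin{equation}\label{eq:T}
R\subset\oo+\pi^dT,\qquad T=\oo\times(\oo+\pi^{2k}\OO_{E'}).
\end{equation}
Choose a basis $1,y_1,y_2$ of $\OO_{E'}$. For $u\in\oo/\pi^k$, the lattices
\[
T_u=T+\oo\cdot(0,\pi^k(y_1+uy_2))
\]
are $q^k$ distinct orders. This suffices if $d=0$.

If $d\ge1$, consider the lattices $I$ in the proof of Lemma \ref{lem:lower} for $\oo+\pi^dT_u$. Exactly $q^{2d}$ of them surject onto the cyclic module $T_u/T$. These satisfy $TI=T_u$, so different $u$ give different classes. Each class contains at most $q^d$ of them, since the element $a$ in that proof has a unit as its first coordinate. We obtain at least $q^{k+d}=q^e$ classes.

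\subsection{Overorders and congruences}
Let $R=\oo[x]$ be an order, and let $f$ be the characteristic polynomial of $x$. Write $f(z+X)=\sum_if_i(z)X^i$. Let $\mathcal P(x)$ be the set of overorders $\OO$ of $R$ with $x\notin\oo+\pi\OO$.

\begin{proposition}\label{prop:cong}
An order $\OO\in\mathcal P(x)$ is determined by $\fa=(R:\OO)$. This ideal has an $\oo$-basis
\[
\pi^{a+r},\quad\pi^aX,\quad h,\quad Xh,
\]
where $a,r\ge0$, $2a+r\le S(R)$, $X=x-z$, $h=X^2+h_1X+h_0$, $h_0=\pi^r\eta$, and $z,h_1,\eta\in\oo$.

For any such basis with $\ord h_1\le a$, put
\[
\alpha=\min(r,\ord h_1,\ord\eta),\qquad N_1=2a+r-\alpha,\qquad N_0=N_1+r.
\]
Then, for all $l$ in some coset of $\pi^{N_1-\alpha}\oo$ in $\oo$,
\begin{equation}\label{eq:cong}
\begin{aligned}
f(z)&\equiv h_0(h_0+l)&&\pmod{\pi^{N_0}},\\
f_1(z)&\equiv h_0f_3(z)+h_1l&&\pmod{\pi^{N_1}}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
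Pair two elements of $E$ by taking the coefficient of $x^3$ in their product. The lattice $R$ is self-dual, and $\fa$ is the dual of $\OO$. Hence $\OO=(R:\fa)$, and $R/\fa$ has the same length as $\OO/R$.

The module $\oo+\oo x$ is its own orthogonal complement in $R$, and it is a direct summand of $\OO$. So $\fa$ surjects onto $R/(\oo+\oo x)$ and contains a monic quadratic $h$ in $x$. Let $\pi^b$, $\pi^ax+c$ be a basis of $\fa\cap(\oo+\oo x)$. This module contains $\pi^bx$ and $x(\pi^ax+c)-\pi^ah$. Therefore $r=b-a\ge0$ and $c=-\pi^az$ with $z\in\oo$. Also $\pi^ah_0\in\fa$, so $\pi^r\mid h_0$. This gives the basis.

Divide $f$ by $h$. The remainder lies in $\fa$, so
\[
f=gh+\pi^a(b_1X+b_0\pi^r),\qquad g=h+L_1X+L_0,
\]
with $b_i,L_i\in\oo$. Put $s_1=g/\pi^a$ and $s_2=((X+h_1)g+\pi^ab_1)/\pi^{a+r}$. In $E$ we have
\[
s_1h=-b_1X-b_0\pi^r,\qquad s_2h=b_1\eta-b_0(X+h_1),\qquad s_2\pi^aX=-\eta g-\pi^ab_0 .
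\]
Thus $s_1,s_2\in(R:\fa)=\OO$. Since $\OO$ is a ring, $\OO\fa\subset\fa$. From $s_1h\in\fa$ we get $b_i=\pi^a\mu_i$ with $\mu_i\in\oo$. From $s_2h\in\fa$ we then get $\mu_1\eta\equiv\mu_0h_1\pmod{\pi^r}$.

If $\alpha<r$, the vector $\pi^{-\alpha}(h_1,\eta)$ is primitive. So in all cases there is $\sigma\in\oo$ with
\[
(\mu_1,\mu_0)\equiv\sigma\pi^{-\alpha}(h_1,\eta)\pmod{\pi^{r-\alpha}}.
\]
Comparing coefficients in $f$ gives $f_3(z)=2h_1+L_1$ and
\[
f(z)=h_0(h_0+L_0)+\pi^{2a+r}\mu_0,\qquad f_1(z)=h_0f_3(z)+h_1L_0+\pi^{2a}\mu_1 .
\]
So \eqref{eq:cong} holds for $l=L_0+\sigma\pi^{2a-\alpha}$. Varying $\sigma$ by multiples of $\pi^{r-\alpha}$ gives the coset.
\end{proof}

\subsection{The density of solutions}

\begin{lemma}\label{lem:quad}
Let $c\in\oo$, let $j,N\ge0$, and put $u=\lfloor\min(\ord c,N)/2\rfloor$. The set of $(h,l)\in\oo\times\pi^j\oo$ with $h(h+l)\equiv c\pmod{\pi^N}$ has volume at most $(N+3)q^{u+\ord2-N-j}$.
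\end{lemma}

\begin{proof}
Solving for $l$ shows that the solutions with a given value of $\min(\ord h,N)$ have volume at most $q^{-N}$. We call this the linear bound.

Consider first the solutions with $\ord h\ge j$, assuming there are any. If $2j\le N$, then $u\ge j$, and the linear bound gives volume at most $(N+1)q^{u-N-j}$. If $2j>N$, then $u=\lfloor N/2\rfloor$, and the volume is at most $q^{-2j}\le q^{u-N-j}$.

Now consider those with $\ord h<j$, for which $\ord(h(h+l))=2\ord h$. If $\ord c\ge N$, then $\ord h\ge N-u$, and the volume is at most $q^{u-N-j}$. Otherwise $\ord h=u$. If $j\le u+\ord2$, the linear bound suffices. If $j>u+\ord2$, fix $l$ and one solution $h'$. Any other solution satisfies
\[
(h-h')(h+h'+l)\equiv0\pmod{\pi^N}.
\]
The two factors differ by $2h'+l$, which has valuation $u+\ord2$. So one of them has valuation at least $N-u-\ord2$, and the volume is at most $2q^{u+\ord2-N-j}$.
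\end{proof}

\begin{lemma}\label{lem:roots}
Let $e=e(\oo[x])$. For every integer $u\ge0$,
\[
\vol\{z\in\oo:\ord f(z)\ge2u\}\le4q^{e-u}.
\]
\end{lemma}

\begin{proof}
Let $v_1\le\dots\le v_4$ be the valuations of $x_i-z$, where the $x_i$ are the roots of $f$. We have $\lfloor v_1\rfloor\le d$. If $v_1=v_2$, then $v_1+v_2<2d+2$. If $v_1<v_2$, the corresponding root is Galois-invariant and splits off a factor $F$ of $E$. Then $v_1\le d$ and $v_2<d'+1$. In both cases $v_1+v_2<2e+2$.

If $\ord f(z)\ge2u$, it follows that $v_4>u-e-1$. Two elements of $\oo$ this close to the same root differ by an element of $\pi^{u-e}\oo$.
\end{proof}

\begin{proposition}\label{prop:P}
With $\delta=S(\oo[x])$, we have
\[
\#\mathcal P(x)\le24(\delta+1)^6q^{e(\oo[x])+\ord2}.
\]
\end{proposition}

\begin{proof}
Let $Y(N_0,N_1)\subset\oo^4$ be the set of solutions $(z,h_1,h_0,l)$ of \eqref{eq:cong}. For a given $\fa$, the element $z$ ranges over a coset of $\pi^r\oo$. For each $z$, the elements $h_1$ and $h_0$ range over cosets of $\pi^a\oo$ and $\pi^{a+r}\oo$. These triples have volume $q^{-2a-2r}$, and at least half of them satisfy $\ord h_1\le a$. For fixed $a,r$, different ideals give disjoint sets of triples. Since $2a+2r+N_1-\alpha=N_0+N_1$, Proposition \ref{prop:cong} gives
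\[
\#\mathcal P(x)\le2\sum_{a,r,\alpha}q^{N_0+N_1}\vol Y(N_0,N_1).
\]
There are at most $(\delta+1)^3$ terms, and $N_1\le\delta$, $N_0\le2\delta$.

Fix $(z,h_0,l)$ and put $j=\min(\ord l,N_1)$. The second congruence confines $h_1$ to a set of volume at most $q^{j-N_1}$. Apply Lemma \ref{lem:quad} to the first congruence, and sum over $j$. We find that $q^{N_0+N_1}\vol Y(N_0,N_1)$ is at most
\[
(N_1+1)(N_0+3)\,q^{\ord2}\sum_{u=0}^{\delta}q^u\vol\{z\in\oo:\ord f(z)\ge2u\}.
\]
Lemma \ref{lem:roots} completes the proof.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:choose}
Every quartic order $R$ contains an order $\oo[x]$ with the same invariants $d,d'$ and with $S(\oo[x])\le6S(R)+42$.
\end{lemma}

\begin{proof}
Let $U\ne0$ be the image of $\pi^{-d}(R/\oo)$ in $\OO_E/(\oo+\pi\OO_E)$. Call a line \emph{special} if it is spanned by the idempotent $(1,0)$ of a decomposition $E=F\times E'$. The image of $R$ in $E'$ has depth greater than $d$ exactly when $U$ is the corresponding special line.

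A plane contains at most two special lines and at least three lines. So if $d'=d$, we can choose $x\in R$ whose image in $U$ spans a line that is not special. If $d'>d$, choose $x\in R$ with nonzero image in $U$ and with image in $E'$ outside $\oo+\pi^{d'+1}\OO_{E'}$. This is possible because a group is not a union of two proper subgroups. In either case $x$ has the required depths.

Put $s=S(R)$. Then $\pi^s\OO_E\subset R$ and $d'\le s$, so we may change $x$ by any element of $\pi^{s+1}\OO_E$.

There is $\theta\in\OO_E$ with $S(\oo[\theta])\le18$. To see this, take a generator of the ring of integers of each field factor of $E$. Since $\#(\oo/\pi^3)\ge8$, we can translate them in turn so that roots belonging to different factors have differences of valuation less than $3$.

The index form evaluated at $x+\pi^{s+1}u\theta$ is a sextic polynomial in $u$. Its leading coefficient has valuation at most $6s+24$. Choose $u\in\oo$ whose differences from the six roots all have valuation less than $3$, and replace $x$ by $x+\pi^{s+1}u\theta$.
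\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:local}]
Take $x$ as in Lemma \ref{lem:choose}. After translation we may assume $x\in\pi^d\OO_E$. For $0\le j\le d$ we have $e(\oo[\pi^{-j}x])=e(R)-j$ and $S(\oo[\pi^{-j}x])\le S(\oo[x])$.

Let $\oo+\pi^c\OO_0$ be an overorder of $R$, with $\OO_0$ primitive. Let $j$ be maximal with $x\in\oo+\pi^j\OO_0$. Then $c\le j\le d$, and $\pi^{-j}x\in(F+\OO_0)\cap\OO_E=\OO_0$. Hence $\OO_0\in\mathcal P(\pi^{-j}x)$. By \eqref{eq:strat} and Propositions \ref{prop:weight} and \ref{prop:P},
\[
\#\clb(R)\le\sum_{j=0}^d\sum_{c=0}^j37q^c\,\#\mathcal P(\pi^{-j}x)\ll(S(R)+1)^7q^{e(R)+\ord2}.\qedhere
\]
\end{proof}

\section{Local theory: the leading term}\label{sec:leading}

We fix $f$ and $x$, put $R_m=\oo[\pi^mx]$, and prove Theorem \ref{thm:B}. Implied constants may depend on $F$ and $f$.

\subsection{A curve in the flag variety}
A flag in the three-dimensional space $E/F$ is a pair $(y,\xi)$, each taken up to scaling, where $y\in E/F$, $\xi\in(E/F)^*$ and $\xi(y)=0$. On such pairs $\xi(y^2)$ does not depend on the lift of $y$ to $E$. Define $\mathcal C$ in the flag variety by
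\[
\xi(y^2)=\xi(x)=0.
\]
In dual coordinates, let $\omega_y$ and $\omega_\xi$ be the standard homogeneous $2$-forms of degree $3$ on the two projective planes. The rational form
\[
\frac{\omega_y\wedge\omega_\xi}{\xi(y)\,\xi(y^2)\,\xi(x)}
\]
has degree zero in $y$ and in $\xi$. Let $\omega$ be its triple residue on $\mathcal C$. It is independent of the chosen dual coordinates.

\begin{lemma}\label{lem:curve}
\begin{enumerate}
\item The functions $\xi(y^2),\xi(y),\xi(x)$ have independent differentials at every pair of nonzero vectors with $\xi(y)=0$.
\item Only finitely many geometric points of $\mathcal C$ satisfy $y^2\in\langle1,y\rangle$, or $y\ker\xi\subset\ker\xi$, or $x\in\langle1,y\rangle$.
\item $\int_{\mathcal C(F)}|\omega|=\Omega(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we extend scalars, so that $E=\overline F^4$ and $x$ has distinct coordinates.

(1) A linear relation with coefficients $a,b,c$ means that $ay^2+by+cx\in\overline F$ and $\xi((2ay+b)E)=0$. If $a=0$, then $b=c=0$. Otherwise $y_0=2ay+b$ is nonzero and $y_0^2\in\langle1,x\rangle$, so $y_0$ has at most one zero coordinate. Then $\xi(y_0E)=\xi(1)=0$ forces $\xi=0$, a contradiction.

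(2) On $\mathcal C$ the functional $\xi$ kills $1$ and $x$, so it has at least three nonzero coordinates. The second condition gives $\xi((y-c)E)=0$ for a scalar $c$. Under either of the first two conditions, $y$ therefore takes only two values. So there are finitely many possible points $y\in\mathbb P(E/F)$. Each determines $\xi$, because $1,x,y,y^2$ span a space of dimension at least three.

(3) All but finitely many points of $\mathcal C$ have $\xi(x^2)\ne0$, and then $y$ has degree three in $x$. Normalize $\xi(x^2)=1$ and $y=x^3+t_2x^2+t_1x$. Taking the residues along $\xi(x)$ and $\xi(y)$ leaves $\pm dt_1\wedge d\xi(x^3)/\xi(y^2)$.

For a unique $z$, the value $\xi(b)$ is the coefficient of $x^3$ in $(x-z)b$, and $d\xi(x^3)=-dz$. Put $Q_z(T)=(f(T)-f(z))/(T-z)$. Modulo constants $y=Q_z(x)+w(x-z)$, where $t_1-w$ is a polynomial in $z$. For this lift,
\[
(x-z)y=-f(z)+w(x-z)^2,\qquad\text{so}\qquad\xi(y^2)=w^2-f(z).
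\]
Thus $\omega=\pm dz/2w$ on the curve $w^2=f(z)$.
\end{proof}

\subsection{Counting overorders}

\begin{proposition}\label{prop:over}
The number of overorders of $R_m$ is asymptotic to $\Omega(f)m^3q^m/36$. All but $o(m^3q^m)$ of them are imprimitive or have reduction $A_0$.
\end{proposition}

\begin{proof}
Let $K$ be the space of bases $(y_1,y_2,y_3)$ of $\OO_E/\oo$, with its invariant probability measure, and let $(\xi_k)$ be the dual basis. The lattice $\oo+\sum\pi^{\lambda_i}\oo y_i$ is an overorder of $R_m$ if and only if
\begin{equation}\label{eq:ring}
\ord\xi_k(y_iy_j)\ge\lambda_k-\lambda_i-\lambda_j\quad(i,j<k),\qquad
\ord\xi_k(x)\ge\lambda_k-m .
\end{equation}
For an overorder we have $\lambda_3\le3m+O(1)$.

Put $u_1=\xi_3(y_1^2)$, $u_2=\xi_3(x)$, $n_1=\lambda_3-2\lambda_1$ and $n_2=\lambda_3-m$. Conditions \eqref{eq:ring} include $\ord u_i\ge n_i$. Since $2(\lambda_3-\lambda_1)=m+n_1+n_2$, formula \eqref{eq:count} shows that there are $q^mp_m(\lambda)$ overorders of type $\lambda$, where
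\[
p_m(\lambda)=c_\lambda q^{n_1+n_2}\vol\{(y_i)\in K:\eqref{eq:ring}\text{ holds}\}.
\]
By Lemma \ref{lem:curve}(1), the map $(u_1,u_2):K\to\oo^2$ is a submersion. Hence
\begin{equation}\label{eq:dom}
p_m(\lambda)\ll q^{\min(n_1,0)+\min(n_2,0)} .
\end{equation}

Suppose that the $\lambda_i$ are distinct. Restrict the measure to $\{\ord u_1\ge n_1,\ \ord u_2\ge n_2\}$ and multiply it by $c_\lambda q^{n_1+n_2}$. As $n_1,n_2\to\infty$, it converges weakly to a smooth measure $\mu$ on $\{u_1=u_2=0\}$. Now $c_\lambda$ is the volume of the flag variety for the measure defined by its smooth $\oo$-model. So $\mu$ pushes forward to $|\omega|$, and has mass $\Omega(f)$. By Lemma \ref{lem:curve}(2), the functions
\begin{equation}\label{eq:three}
\xi_2(y_1^2),\qquad\xi_3(y_1y_2),\qquad\xi_2(x)
\end{equation}
are nonzero $\mu$-almost everywhere.

Let $m\to\infty$ with $\lambda/m\to t$, where $0<t_1<t_2<t_3$. Consider the polytope
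\[
\Pi:\qquad t_1\le t_2\le\min(1,2t_1),\qquad\max(1,2t_1)\le t_3\le t_1+t_2 .
\]
Outside finitely many planes there are three cases.
\begin{itemize}
\item If $t_3<\max(1,2t_1)$, then $p_m(\lambda)\to0$ by \eqref{eq:dom}.
\item If $t_3>\max(1,2t_1)$ and $t\notin\Pi$, then $n_1,n_2\to\infty$. Moreover \eqref{eq:ring} forces the valuation of one of the functions \eqref{eq:three} to tend to infinity. So again $p_m(\lambda)\to0$.
\item If $t$ is interior to $\Pi$, then only the conditions on $u_1,u_2$ are nontrivial, and $p_m(\lambda)\to\Omega(f)$.
\end{itemize}
By \eqref{eq:dom} and dominated convergence, $m^{-3}\sum_\lambda p_m(\lambda)\to\Omega(f)\vol\Pi$. Here
\[
\vol\Pi=\int_{1/3}^{1/2}\frac{(3t-1)^2}2\,dt+\int_{1/2}^1\frac{(1-t)^2}2\,dt=\frac1{36}.
\]

The same argument shows that only $o(m^3q^m)$ overorders have $\lambda/m$ outside the interior of $\Pi$. For any other overorder $\OO$, put $z_i=\pi^{\lambda_i}y_i$. All products $z_iz_j$ lie in $\pi\OO$, except that $z_1^2$ may be congruent to a nonzero multiple of $z_3$. So $\OO$ is imprimitive or $\overline{\OO}\cong A_0$.
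\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $c\le m$ and an order $T$, we have $R_m\subset\oo+\pi^cT$ if and only if $R_{m-c}\subset T$. Taking $c=1$, Proposition \ref{prop:over} shows that the number of primitive overorders of $R_j$ is asymptotic to $(1-q^{-1})\Omega(f)j^3q^j/36$. All but $o(j^3q^j)$ of them have reduction $A_0$.

Now sort \eqref{eq:strat} by the content $c=m-j$, and use Proposition \ref{prop:weight}. An overorder $\oo+\pi^c\OO_0$ with $c>m$ has $c\le m+d(R_0)$ and $\OO_0\supset R_0$, so such overorders contribute $O(q^m)$. Therefore
\[
\#\clb(R_m)\sim\sum_{j=0}^m2q^{m-j}\cdot\frac{(1-q^{-1})\Omega(f)}{36}j^3q^j
\sim\frac{1-q^{-1}}{72}\Omega(f)m^4q^m.\qedhere
\]
\end{proof}

\section{Orders of higher degree}\label{sec:higher}

\subsection{A determinant}
Let $E/F$ be an extension of number fields of degree $n\ge4$, and put $s=\lfloor n/2\rfloor$. Let $\Gamma_0$ consist of the pairs $(1,j)$ with $j>n-s$ and the pairs $(i,n)$ with $i\le s$. Put $\Gamma=\Gamma_0$ if $n$ is even, and $\Gamma=\Gamma_0\cup\{(2,n-1)\}$ if $n$ is odd. Then $\#\Gamma=n-1$.

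For $0\le\lambda_1\le\dots\le\lambda_n\le m$ we have
\begin{equation}\label{eq:cut}
\sum_{i<j,\ (i,j)\notin\Gamma}(\lambda_j-\lambda_i)\le\gamma_nm .
\end{equation}
It is enough to show, for each $k$, that at most $\gamma_n$ pairs outside $\Gamma$ satisfy $i\le k<j$. By symmetry take $k=s-b$ with $b\ge0$. There are $\lfloor n^2/4\rfloor-b^2$ pairs with $i\le k<j$ if $n$ is even, and $\lfloor n^2/4\rfloor-b(b+1)$ if $n$ is odd. At least $n-1-b$, respectively $n-1-2b$, of them are in $\Gamma$. Since $\gamma_n=\lfloor n^2/4\rfloor-(n-1)$, the claim follows.

Let $(y_i)$ be a basis of $E$, with dual basis $(\xi_i)$. Let $P$ be the determinant of the $n-1$ functionals
\[
t\longmapsto\xi_j(ty_i),\qquad(i,j)\in\Gamma,
\]
on $E/F$, computed in a fixed basis of $E/F$. This is a regular function on the variety of bases of $E$, which has dimension $D=n^2$.

\begin{lemma}\label{lem:lc}
For every $v$ and every $j\ge0$, a random basis of $\OO_{E_v}$ has $\ord_vP=j$ with probability $O_E((j+1)^Dq_v^{-j})$. Here $P$ is normalized by a basis of $\OO_{E_v}/\oo_v$.
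\end{lemma}

\begin{proof}
We first extend scalars to $\mathbb C$, so that $E=\mathbb C^n$ with idempotents $e_i$. We claim that $|P|^{-2c}$ is locally integrable for $0<c<1$.

If $(i,j)\in\Gamma$, $i'\le i$ and $j'\ge j$, then $(i',j')\in\Gamma$. So a change of basis preserving the flag of $(y_i)$ multiplies $P$ by a character. After permuting the $e_i$, it therefore suffices to work on the chart $y_i=e_i+\sum_{j>i}u_{ji}e_j$. There the row $(i,j)$ is
\[
t\longmapsto(u^{-1}tu)_{ji}=(t_j-t_i)u_{ji}+(\text{terms without }u_{ji}),
\]
and it involves only variables $u_{ba}$ with $i\le a<b\le j$.

On a fixed disc in $\mathbb C$ we have $\int|Au+B|^{-2c}\ll|A|^{-2c}$, uniformly in $B$. Hence we may replace a polynomial that is linear in one variable by the coefficient of that variable. Do this for the variables $u_{ji}$ with $(i,j)\in\Gamma_0$, in order of decreasing $j-i$. At each step the variable occurs in only one row, and that row becomes $t_j-t_i$.

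If $n$ is even, $\Gamma_0$ is a spanning tree, so we end with a nonzero constant. If $n$ is odd, it is a tree on all vertices except $s+1$. We then end with a nonzero multiple of the last row evaluated at $e_{s+1}$, namely $(u^{-1})_{n-1,s+1}u_{s+1,2}$. Two more steps give a nonzero constant. This proves the claim.

Take a log resolution of $P=0$ over $F$. Let $N_i\ge1$ and $\nu_i-1$ be the multiplicities of $P$ and of the Jacobian along its divisors. The claim means that $\nu_i\ge N_i$.

For almost all $v$ the resolution has good reduction \cite[Sections 2--3]{Den87}. A residue disc meeting exactly $r$ divisors then has coordinates $z_1,\dots,z_D\in\pi_v\oo_v$ in which $|P|=\prod_{i\le r}|z_i|^{N_i}$ and the Jacobian has absolute value $\prod_{i\le r}|z_i|^{\nu_i-1}$. There are $O(q_v^{D-r})$ such discs. Prescribe the valuations of $z_1,\dots,z_r$ so that $\ord_vP=j$. This can be done in at most $(j+1)^D$ ways, and each gives measure at most $q_v^{r-D-j}$. The estimate follows for almost all $v$.

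For each remaining $v$, cover the preimage of the compact set of integral bases by finitely many monomial charts and argue in the same way. The normalization of $P$ affects only finitely many $v$.
\end{proof}

\subsection{The optimal exponent}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The lower bound follows from Lemma \ref{lem:lower}. For the upper bound, fix $v$ with $m=\ord_v\fn\ge1$ and return to local notation.

Each class has a representative $I$ with $\OO_EI=\OO_E$, and then $\pi^m\OO_E\subset I\subset\OO_E$. Counting $\OO_E^\times$-orbits on all lattices in this interval gives
\[
\#\clb(R)\le\sum_I\frac1{[\OO_E^\times:(I:I)^\times]}\le2^n\sum_Iq^{-S((I:I))}.
\]
Write $I=\sum\pi^{\lambda_i}\oo y_i$ for a basis $(y_i)$ of $\OO_E$, and put $W=\sum_{(i,j)\in\Gamma}(\lambda_j-\lambda_i)\le nm$. An element $t\in\OO_E$ preserves $I$ if and only if
\begin{equation}\label{eq:stab}
\ord\xi_j(ty_i)\ge\lambda_j-\lambda_i\qquad(i<j).
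\end{equation}
Taking determinants gives $S((I:I))\ge W-\min(\ord P,W)$.

By Lemma \ref{lem:lc}, the mean of $q^{-S((I:I))}$ over lattices of type $\lambda$ is $O_E((m+1)^{D+1}q^{-W})$. By \eqref{eq:count} and \eqref{eq:cut}, each type contributes $O_E((m+1)^{D+1}q^{\gamma_nm})$. There are at most $(m+1)^n$ types. Since $m+1\ge2$, the implied constant can be absorbed into a power of $m+1$. Now multiply over $v\mid\fn$.
\end{proof}

\subsection{Depths do not suffice in degree five}

\begin{proposition}\label{prop:five}
Let $p\ge5$, and let $x\in\mathbb Z_p^5$ have distinct coordinates modulo $p$. Put $R=\mathbb Z_p[p^mx]$ and $R'=\mathbb Z_p+p^m\mathbb Z_p^5$, where $m=3k\ge3$. The projections of $R$ and $R'$ to any set of at least two coordinates all have depth $m$. However, for a constant $C$ independent of $m$,
\[
\#\clb(R)\ge p^{7m/3},\qquad\#\clb(R')\le(m+1)^{C}p^{2m}.
\]
\end{proposition}

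\begin{proof}
The statement about depths is clear. The upper bound is Theorem \ref{thm:C} for a quintic field in which $p$ splits completely.

Take $\lambda_i=(i-1)k$, and let $(y_i)$ run over the columns of lower unitriangular matrices $u$ over $\mathbb Z_p$. This gives $p^{20k}$ lattices $I=\sum p^{\lambda_i}\mathbb Z_py_i$, each with equal probability. By \eqref{eq:stab}, $I$ is an $R$-ideal if and only if $p^k\mid(u^{-1}xu)_{51}$. This entry is linear in $u_{51}$ with unit coefficient. So $p^{19k}$ of the lattices are $R$-ideals.

On $\mathbb Z_p+p^{2k}\mathbb Z_p^5$, which has index $p^{8k}$, only the pairs $(1,4),(2,5),(1,5)$ impose conditions in \eqref{eq:stab}. They increase the index by at most $p^k\cdot p^k\cdot p^{2k}$. Hence $(I:I)$ has index at most $p^{12k}$. The same bound holds for its unit group, since it has at most five maximal ideals, all with residue field $\mathbb F_p$.

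All our lattices have the same graded pieces for the coordinate filtration $\langle e_i,\dots,e_5\rangle$. So two equivalent ones differ by a unit of $\mathbb Z_p^5$. There are therefore at least $p^{19k-12k}=p^{7m/3}$ classes.
\end{proof}

Multiplying both orders by $\mathbb Z_p^{n-5}$ gives the same conclusion in every degree $n\ge5$. In a field where $p$ splits completely, these are the completions of orders that are maximal away from $p$. Their indices are $p^{O(m)}$, so their numbers of genera differ by a positive power of the index.

\section{The global quartic estimate and its application}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Multiply Theorem \ref{thm:local} over the primes with $S(R_v)\ge1$. At these primes $C_0$ is bounded by a fixed power of $S(R_v)+1$. The two-sided estimate follows from
\[
\prod_v(S(R_v)+1)=\tau(\mathfrak i(R)),\qquad\prod_vq_v^{\ord_v2}=2^{[F:\mathbb Q]}.
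\]
By \eqref{eq:T}, or by the definition of $d$ when $k=0$, we have $S(R_v)\ge3d+4k\ge3e(R_v)$. This gives the exponent $1/3$. It is attained by the orders $\oo+\fn\OO_E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mat}]
Put $R=\mathbb Z[T]/(f)$. By the Latimer--MacDuffee correspondence and the product formula, $g(f)=g(R)$. Write $16\operatorname{disc}f=u^{12}\Delta_{\min}$ with $u$ a positive integer. By Theorem \ref{thm:A}, it suffices to show that $e(R_p)=\ord_pu$ for $p\ge5$, and that the difference is bounded for $p=2,3$.

Let $\rho$ be the least valuation of a difference of two roots of $G$. The usual minimality criteria give $\ord_pu=\lfloor\rho/2\rfloor$ for $p\ge5$, and $\ord_pu=\rho/2+O(1)$ for $p=2,3$.

For a set of at least two roots of $f$, consider the least valuation of a difference of two of its elements. Let $\beta$ be this number for all four roots, and let $\beta'$ be its maximum over triples. The differences of roots of $G$ are the products $(x_i-x_j)(x_k-x_l)$ with $\{i,j,k,l\}=\{1,2,3,4\}$. The ultrametric inequality therefore gives $\rho=\beta+\beta'$. If $\beta'>\beta$, the maximizing triple is unique, and hence defined over $\mathbb Q_p$.

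Let $p\ge5$. Subtracting the average of the relevant roots shows that $d=\lfloor\beta\rfloor$ and $d'=\lfloor\beta'\rfloor$. If $\beta'>\beta$, then $\beta$ is an integer, being the valuation of the fourth root minus the average of the triple. So $e(R_p)=\lfloor\rho/2\rfloor$ in all cases. For $p=2,3$, averaging loses at most $2$ in valuation, and $e(R_p)=\rho/2+O(1)$.
\end{proof}

\end{document}
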